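\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\Or}{\operatorname{O}}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\Diag}{\operatorname{Diag}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tr}{\operatorname{Tr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
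\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Thin subgroups isomorphic to hyperbolic lattices]{Thin subgroups of $\SL_m(\Z)$ isomorphic to hyperbolic lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For all $m>n\geq 3$ we construct thin subgroups of $\SL_m(\Z)$ that are isomorphic to Gromov--Piatetski-Shapiro lattices in $\SO(n,1)$. We also realize cocompact Gromov--Piatetski-Shapiro lattices as thin subgroups of cocompact lattices in $\SL_m(\R)$ for all $m>n$, and of $\SL_m(\Z)$ for all $m>4n+4$. The same method determines which finitely generated subgroups of right-angled Coxeter groups are virtually isomorphic to thin subgroups of $\SL_m(\Z)$. In particular, the fundamental group of every finite volume hyperbolic $3$-manifold has this property for all large $m$.
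\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $\Lambda$ be a lattice in a semisimple Lie group $G$. A finitely generated subgroup of $\Lambda$ is \emph{thin} if it is Zariski dense in $G$ and its index in $\Lambda$ is infinite. We call an abstract group \emph{virtually thin in $\Lambda$} if one of its finite index subgroups is isomorphic to a thin subgroup of $\Lambda$.

Thin groups are the natural setting for the affine sieve of Bourgain, Gamburd, and Sarnak \cite{BGS}, and this has prompted the question of which isomorphism types they can have. Free examples are generic \cite{FR}, and there are many surface groups (see \cite{KM,LT}, for instance). Less is known about manifolds of higher dimension. Ballas and Long \cite{BL} proved that every arithmetic lattice of orthogonal type in $\SO(n,1)$ is virtually thin in certain unitary lattices of $\SL_{n+1}(\R)$. The main theorem of Ballas \cite{Ballas} concerns a collection $\CC_n$ of non-arithmetic hyperbolic $n$-manifolds obtained from the construction of Gromov and Piatetski-Shapiro \cite{GPS}. It states that for $n\geq 3$ and $N\in\CC_n$ the group $\pi_1(N)$ is isomorphic to a thin subgroup of some lattice in $\SL_{n+1}(\R)$.

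These two papers treat only matrices of size $n+1$, and neither reaches the lattice $\SL_{n+1}(\Z)$. The known examples in $\SL_m(\Z)$ come mostly from reflection groups. Audibert, Douba, Lee, and Marquis \cite[Thm 1.4]{ADLM} found a closed hyperbolic $3$-manifold group that is virtually thin in $\SL_m(\Z)$ for all $m\geq 4$, and a finite volume hyperbolic $4$-manifold group that is so for all $m\geq5$. Their paper also describes earlier closed examples in $\SL_4(\Z)$ and $\SL_5(\Z)$. More recently, D.\,H.~Lee \cite{Lee} found infinitely many incommensurable thin copies of one closed hyperbolic $3$-manifold group in $\SL_4(\Z)$. Our main result covers every dimension $n\geq 3$ and every size $m>n$.

\begin{theorem}\label{thm:main}
Let $n\geq 3$ and let $N$ be a hyperbolic $n$-manifold that is an admissible hybrid over a totally real field $K$, for example any $N\in\CC_n$. There are lattices $\Lambda_m\subset\SL_m(\R)$ for $m>n$, equal to $\SL_m(\Z)$ if $K=\Q$ and cocompact if $K\neq\Q$, such that the following hold.
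\begin{enumerate}[\rm(1)]
\item $\pi_1(N)$ is isomorphic to a thin subgroup of $\Lambda_{n+1}$.
\item $\pi_1(N)$ is virtually thin in $\Lambda_m$ for every $m>n$.
\item If $K\neq\Q$, then $\pi_1(N)$ is also virtually thin in $\SL_m(\Z)$ for every $m>2[K:\Q](n+1)$.
\end{enumerate}
\end{theorem}

Admissible hybrids are defined in Section \ref{sec:GPS}. Roughly, they are manifolds glued from arithmetic pieces by integral isometries. Besides the members of $\CC_n$, they include a finite cover of every arithmetic manifold of orthogonal type. Part (1) contains the main theorem of \cite{Ballas}. Our proof of it is independent of the one given there, in which the ambient group turns out not to be discrete (see Remark \ref{rem:gap}).

\begin{corollary}\label{cor:Z}
Let $m>n\geq3$. Then $\SL_m(\Z)$ has thin subgroups isomorphic to fundamental groups of non-arithmetic finite volume hyperbolic $n$-manifolds from infinitely many commensurability classes. If $m>4n+4$, these manifolds can be taken to be closed. Moreover, every non-cocompact arithmetic lattice in $\SO(n,1)$ is virtually thin in $\SL_m(\Z)$ for every $m>n$.
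\end{corollary}

The step from size $n+1$ to size $m$ uses no hyperbolic geometry, and it applies to many other groups. It is shown in \cite[Thm 1.2]{ADLM} that an irreducible right-angled Coxeter group on $d\geq3$ generators is virtually thin in $\SL_m(\Z)$ for $m\geq d$. For $m>d$ we extend this to all finitely generated subgroups, subject only to a condition that is also necessary.

\begin{theorem}\label{thm:special}
Let $\Gamma$ be an infinite finitely generated group, and suppose that a finite index subgroup of $\Gamma$ embeds in a right-angled Coxeter group on $d$ generators. The following are equivalent.
\begin{enumerate}[\rm(a)]
\item No finite index subgroup of $\Gamma$ has two infinite normal subgroups (possibly equal) that centralize each other.
\item $\Gamma$ is virtually thin in $\SL_m(\Z)$ for every $m>d$.
\item For some $m\geq 2$, a finite index subgroup of $\Gamma$ is isomorphic to a Zariski dense subgroup of $\SL_m(\R)$.
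\end{enumerate}
\end{theorem}

Together with the work of Agol and Wise, this removes every hypothesis on the manifold in dimension $3$, at the cost of a larger $m$.

\begin{corollary}\label{cor:three}
Let $\Gamma$ be the fundamental group of a finite volume hyperbolic $3$-manifold, or a non-elementary hyperbolic group acting properly and cocompactly on a $\mathrm{CAT}(0)$ cube complex. Then $\Gamma$ is virtually thin in $\SL_m(\Z)$ for all sufficiently large $m$.
\end{corollary}

Douba, Fl\'echelles, Weisman, and Zhu \cite{DFWZ} constructed Anosov representations of cubulated hyperbolic groups by restricting reflection representations, and asked whether any of these restrictions are Zariski dense. Our representations are built differently, so we do not settle that question.

The proofs use the bending construction of Thurston and Johnson--Millson \cite{JM} twice. First, the matrix that matches up two pieces of a Gromov--Piatetski-Shapiro manifold is itself a projective bending matrix, so bending can cancel the square root that it introduces. A related idea is due to Bergeron, Haglund, and Wise \cite{BHW}, who virtually embed these lattices in arithmetic lattices of $\SO(n+1,1)$. Second, we add coordinates and bend by $2\times 2$ matrices with positive entries. Bending along several hypersurfaces in order to enlarge the Zariski closure appears in work of Beyrer--Kassel \cite[Appendix A]{BK} and Kannaka--Kobayashi \cite{KK} on closed manifolds. To stay inside a lattice we must bend by large amounts, and the new ingredient is a positivity condition which keeps such deformations faithful, whether or not there are cusps.

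\subsection*{Outline of paper}
Section \ref{sec:GPS} defines admissible hybrids and Section \ref{sec:lattices} constructs the lattices $\Lambda_m$. The two bendings are carried out in Sections \ref{sec:bending} and \ref{sec:raising}. Section \ref{sec:coxeter} verifies the positivity condition for right-angled Coxeter groups. The results above are proved in Section \ref{sec:thinness}. Zariski closures are taken over $\C$ throughout.

\section{Gromov--Piatetski-Shapiro lattices}\label{sec:GPS}

Fix $n\geq3$ and a totally real number field $K\subset\R$ with ring of integers $\OO_K$. Fix positive elements $a_2,\dots,a_{n+1}\in\OO_K$ such that
\[J_0=a_2x_2^2+\dots+a_nx_n^2-a_{n+1}x_{n+1}^2\]
becomes positive definite under each non-identity embedding $K\to\R$. For totally positive $\alpha\in\OO_K$ let $J_\alpha=\alpha x_1^2+J_0$. We use $J=x_1^2+J_0$, with bilinear form $\langle\cdot,\cdot\rangle$, to define
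\[\HH^n=\{x\in\R^{n+1}\mid J(x)=-1,\ x_{n+1}>0\},\]
and we regard $\Isom(\HH^n)$ as a subgroup of $\Or(J,\R)$. Let $P\subset\HH^n$ be the hyperplane $x_1=0$. Its unit normal is the first basis vector $b_1$, and we write $b_1^*$ for the first coordinate function. Put $D(\mu)=\Diag(\mu,1,\dots,1)$. Since $J(D(\sqrt\alpha)x)=J_\alpha(x)$, the group
\[G_\alpha=\Isom(\HH^n)\cap D(\sqrt\alpha)\Or(J_\alpha,\OO_K)D(\sqrt\alpha)^{-1}\]
is a lattice in $\Isom(\HH^n)$. A lattice is \emph{arithmetic of orthogonal type} over $K$ if, up to conjugacy, it is commensurable with such a group. All non-cocompact arithmetic lattices are of orthogonal type over $\Q$ (see \cite[\S6.4]{Morris} and the introduction of \cite{BL}).

Let $N=\HH^n/\Delta$ be an orientable finite volume hyperbolic manifold. Let $\Sigma\subset N$ be a non-empty, properly embedded, two-sided, totally geodesic hypersurface of finite volume, not necessarily connected. The components of its preimage in $\HH^n$ are \emph{walls}, and the components of the complement of the walls are \emph{chambers}.

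\begin{definition}\label{def:hybrid}
Let $\alpha_1,\dots,\alpha_r\in\OO_K$ be distinct and totally positive, and let $\Gamma_i\subset G_{\alpha_i}$ be subgroups. We call $N$ a \emph{hybrid} of $\Gamma_1,\dots,\Gamma_r$ over $K$ if, for some $\Sigma$ as above, each chamber $Y$ can be given a \emph{type} $i(Y)\in\{1,\dots,r\}$ and a coset $F(Y)\in\Isom(\HH^n)/\Gamma_{i(Y)}$ so that
\begin{enumerate}[(H1)]
\item $i(\gamma Y)=i(Y)$ and $F(\gamma Y)=\gamma F(Y)$ for $\gamma\in\Delta$;
\item if $Y$ and $Y'$ are adjacent, then the wall between them is $gP$ for some $g\in F(Y)\cap F(Y')$;
\item at least two types occur.
\end{enumerate}
The hybrid is \emph{admissible} if $K=\Q$, or if $r=2$ and the matrices in $D(\sqrt{\alpha_1})^{-1}\Gamma_2D(\sqrt{\alpha_1})$ have algebraic integer entries.
\end{definition}

The main example comes from \cite{GPS}. For $i=1,2$ let $\Gamma_i\subset G_{\alpha_i}$ be torsion-free, orientation preserving, and of finite index. Suppose that $P$ has the same stabilizer $\hat\Gamma$ in both groups, and that $P/\hat\Gamma$ embeds in each $M_i=\HH^n/\Gamma_i$ as a two-sided non-separating hypersurface. Cut both manifolds along it, and glue the side $x_1>0$ of each to the side $x_1<0$ of the other by the identity of $P/\hat\Gamma$.

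The resulting manifold $N$ is a hybrid. Indeed, each chamber $Y$ covers the complement of $P/\hat\Gamma$ in one of the $M_i$. Give $Y$ the type $i$, and let $F(Y)$ be the set of isometries $g$ for which this covering map is $g^{-1}$ followed by the projection $\HH^n\to M_i$. Conditions (H1) and (H3) are clear. A neighborhood of each gluing hypersurface in $N$ is identified with a neighborhood of $P/\hat\Gamma$ in $\HH^n/\hat\Gamma$, compatibly with the maps to $M_1$ and $M_2$. Lifting this identification gives the element $g$ in (H2).

The collection $\CC_n$ of \cite[\S1]{Ballas} consists of manifolds of this kind for which $\alpha_2/\alpha_1$ is not a square in $K$. The integrality condition of Definition \ref{def:hybrid} is part of their construction, so they are admissible. (It holds, for instance, whenever $\Gamma_2$ comes from matrices congruent to $I$ modulo $\alpha_1\alpha_2$.) We need the following known facts about them.

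\begin{proposition}[{\cite[\S2.9]{GPS}, \cite[Prop.\ 1.2 and its proof]{Ballas}}]\label{prop:classes}
The members of $\CC_n$ are non-arithmetic. For each totally real field $K$, those defined over $K$ represent infinitely many commensurability classes, and they are closed if $K\neq\Q$.
\end{proposition}

The classes are distinguished by the adjoint trace field, which is $K(\sqrt{\alpha_2/\alpha_1})$ by a theorem of Mila \cite{Mila}. Definition \ref{def:hybrid} also allows $\alpha_2/\alpha_1$ to be a square, and this gives arithmetic examples.

\begin{lemma}\label{lem:arith}
Every arithmetic lattice of orthogonal type over $K$ has a finite index subgroup isomorphic to the fundamental group of an admissible hybrid over $K$.
\end{lemma}

\begin{proof}
We may assume that the lattice is commensurable with $G_\alpha$. Since $D(2)$ is rational, $G_{4\alpha}$ is commensurable with $G_\alpha$ too. Choose a torsion-free, orientation preserving, finite index normal subgroup $\Gamma\subset G_\alpha$ that lies in both $G_{4\alpha}$ and the given lattice, and that comes from matrices in $\Or(J_\alpha,\OO_K)$ congruent to $I$ modulo $3$.

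We check that $P$ has embedded image in $\HH^n/\Gamma$, following Millson \cite{Millson}. The reflection $R=D(-1)$ lies in $G_\alpha$. If $\gamma\in\Gamma$ and $\gamma P$ meets $P$, then $R\gamma R\gamma^{-1}\in\Gamma$ fixes a point and is therefore trivial. Hence $\gamma b_1=\pm b_1$, and the sign is positive by the congruence condition. So the image of $P$ is embedded and two-sided. It is a component of the fixed set of $R$ on $\HH^n/\Gamma$, so it is properly embedded, and it has finite volume because $\Or(J_0,\OO_K)$ is a lattice.

Give the chambers the types $1$ and $2$ alternately, and let $\Delta\subset\Gamma$ be the subgroup of index at most $2$ that preserves types. Then $\HH^n/\Delta$ is an admissible hybrid with $\alpha_1=\alpha$, $\alpha_2=4\alpha$, and $\Gamma_1=\Gamma_2=F(Y)=\Gamma$.
\end{proof}

The \emph{dual tree} of $(N,\Sigma)$ has a vertex for each chamber and an edge for each wall. An action on a tree is \emph{minimal} if there is no proper invariant subtree. The following facts are standard (compare \cite[\S1.7]{GPS}).

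\begin{lemma}\label{lem:dual}
The action of $\Delta$ on the dual tree is faithful, minimal, and without inversions. The stabilizer of each chamber is Zariski dense in $\SO(J)$.
\end{lemma}

\begin{proof}
There are no inversions because $\Sigma$ is two-sided. An element acting trivially fixes the unit normal of every wall. These normals span $\R^{n+1}$ because $\Delta$ is irreducible, so the action is faithful. Each $\Delta$-orbit in $\HH^n$ meets every half-space, so an invariant subtree has vertices on both sides of every edge. This proves minimality.

In particular, each chamber is adjacent to at least two walls. Their stabilizers preserve the chamber and are lattices in two different conjugates of $\SO(n-1,1)$. By the Borel density theorem, the Lie algebra of the Zariski closure of the chamber stabilizer properly contains a standard $\mathfrak{so}_n$. Since $\mathfrak{so}_{n+1}/\mathfrak{so}_n$ is an irreducible $\mathfrak{so}_n$-module, this Lie algebra is $\mathfrak{so}_{n+1}$.
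\end{proof}

\section{Lattices in $\SL_m(\R)$}\label{sec:lattices}

In this section we conjugate the groups $\Gamma_i$, by different diagonal matrices, into a single discrete group. When $K\neq\Q$ we use unitary groups and a carefully chosen unit, adapting the method of \cite{BL}.

\begin{proposition}\label{prop:lattices}
Let $N$ be an admissible hybrid of $\Gamma_1,\dots,\Gamma_r$. There are distinct positive numbers $\mu_1,\dots,\mu_r$, and groups $U_m\subset\GL_m(\R)$ for $m>n$ with $U_{n+1}\oplus I\subset U_m$, such that
\begin{enumerate}[\rm(a)]
\item $\Lambda_m=U_m\cap\SL_m(\R)$ is $\SL_m(\Z)$ if $K=\Q$, and is a cocompact lattice in $\SL_m(\R)$ otherwise;
\item for $1<j\leq m$, the group $\Lambda_m$ meets the copy of $\SL_2(\R)$ acting on the coordinates $1$ and $j$ in a lattice;
\item $D(\mu_i)\Gamma_iD(\mu_i)^{-1}\subset U_{n+1}$ for every $i$.
\end{enumerate}
\end{proposition}

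\begin{proof}
If $K=\Q$, take $U_m=\GL_m(\Z)$ and $\mu_i=1/\sqrt{\alpha_i}$.

Suppose that $K\neq\Q$, and write $\alpha=\alpha_1$ and $\beta=\alpha_2$. By Dirichlet's unit theorem, $\OO_K$ has a unit greater than $1$ whose other conjugates have absolute value less than $1$. A high power $u$ of this unit satisfies $\alpha\beta u^2>4$ and $\sigma(\alpha\beta u^2)<4$ for each non-identity embedding $\sigma$ of $K$. Define $v>1$ and $\lambda>0$ by
\[v+v^{-1}=u\sqrt{\alpha\beta},\qquad \lambda=v\sqrt{\beta/\alpha}.\]
Then $v$ is an algebraic unit, and $\lambda$ is a root of $X^2-\beta uX+\beta/\alpha\in K[X]$. The discriminant $(\beta/\alpha)(\alpha\beta u^2-4)$ is positive and its other conjugates are negative. So $E=K(\lambda)\subset\R$ is a quadratic extension of $K$, and every non-identity embedding of $K$ extends to a non-real embedding of $E$. Write $z\mapsto\bar z$ for the non-trivial automorphism of $E/K$, so that $\lambda\bar\lambda=\beta/\alpha$.

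Let $U_m\subset\GL_m(\OO_E)$ be the group preserving the Hermitian form
\begin{equation}\label{eq:herm}
H_m(y,z)=\alpha\bar y_1z_1+\sum_{i=2}^na_i\bar y_iz_i-a_{n+1}\bar y_{n+1}z_{n+1}+\sum_{j=n+2}^m\bar y_jz_j.
\end{equation}
The $K$-group $\SU(H_m)$ has real points $\SL_m(\R)$ at the identity embedding, where $E$ splits. At the other embeddings $H_m$ is positive definite and the group is compact. By the theorem of Borel and Harish-Chandra and the Godement criterion, $\Lambda_m$ is a cocompact lattice in $\SL_m(\R)$ (see \cite[\S5.5 and \S6.8]{Morris}). The same argument applied to the restriction of $H_m$ to two coordinates proves (b).

Finally, put $\mu_1=1/\sqrt\alpha$ and $\mu_2=v/\sqrt\alpha=\lambda/\sqrt\beta$. Then
\[D(\mu_1)\Gamma_1D(\mu_1)^{-1}\subset\Or(J_\alpha,\OO_K)\subset U_{n+1}.\]
The second formula for $\mu_2$ gives
\[D(\mu_2)\Gamma_2D(\mu_2)^{-1}\subset D(\lambda)\Or(J_\beta,\OO_K)D(\lambda)^{-1}\subset\GL_{n+1}(E).\]
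This group preserves $H_{n+1}$, because $\alpha\lambda\bar\lambda=\beta$ and so $D(\lambda)$ pulls $H_{n+1}$ back to the Hermitian extension of $J_\beta$. Its entries are algebraic integers by the first formula for $\mu_2$, since $N$ is admissible and $v$ is a unit. It therefore lies in $U_{n+1}$.
\end{proof}

\begin{remark}\label{rem:gap}
In \cite[\S2]{Ballas} (we refer to the arXiv version) the ambient group is instead an integral unitary group for a quadratic extension of $L=K(\sqrt{\beta/\alpha})$. That group contains $\SO(J_\alpha,\OO_L)$, hence two incommensurable lattices of $\SO(J_\alpha,\R)$, so it is not discrete in $\SL_{n+1}(\R)$. The reason is that $J_\alpha$ remains indefinite under the non-trivial automorphism of $L/K$, which makes the group a lattice in $\SL_{n+1}(\R)\times\SU(n,1)$. This is why we work with a quadratic extension of $K$ itself. Proposition \ref{prop:classes} is not affected.
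\end{remark}

\section{Bending in $\SL_{n+1}(\R)$}\label{sec:bending}

We first recall bending \cite{JM} in the language of trees. Let $\Gamma$ act without inversions on a tree $T$, and let $\rho:\Gamma\to\GL(V)$ be a finite dimensional real representation. Edges are oriented, $\bar\eps$ is the reverse of $\eps$, and $[x,y]$ is the reduced path from $x$ to $y$. We write $\eps<\eps'$ if $\eps\neq\eps'$ and some reduced path begins with $\eps$ and ends with $\eps'$.

\emph{Bending data} consist of an element $c_\eps\in\GL(V)$ for each edge, such that
\[c_{\bar\eps}=c_\eps^{-1},\qquad c_{\gamma\eps}=\rho(\gamma)c_\eps\rho(\gamma)^{-1}.\]
If $[x,y]$ has edges $\eps_1,\dots,\eps_k$, put $c(x,y)=c_{\eps_1}\cdots c_{\eps_k}$. Then $c(x,y)c(y,z)=c(x,z)$, and it follows that
\begin{equation}\label{eq:bend}
\rho_x(\gamma)=c(x,\gamma x)\rho(\gamma)
\end{equation}
is a representation. It also follows that $\rho_x=c(x,y)\rho_y\,c(x,y)^{-1}$, so the kernel of $\rho_x$ does not depend on the vertex $x$.

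The positivity condition mentioned in the introduction is the following.

\begin{definition}
Let $\EE$ be a $\Gamma$-invariant set of edges that is closed under reversal. A \emph{positive system} for $\rho$ on $\EE$ consists of vectors $e_\eps\in V$ and functionals $\phi_\eps\in V^*$, for $\eps\in\EE$, such that
\begin{enumerate}[(P1)]
\item $e_{\gamma\eps}=\rho(\gamma)e_\eps$, \ $\phi_{\gamma\eps}=\phi_\eps\circ\rho(\gamma)^{-1}$, \ $e_{\bar\eps}=-e_\eps$, \ and $\phi_{\bar\eps}=-\phi_\eps$;
\item $\phi_\eps(e_\eps)=1$, and $\phi_\eps(e_{\eps'})>0$ whenever $\eps<\eps'$.
\end{enumerate}
If $\EE$ contains all edges, we speak of a positive system on $T$.
\end{definition}

If $\eps<\eps'$ then $\bar\eps'<\bar\eps$, so $\phi_{\eps'}(e_\eps)>0$ as well.

Faithfulness and Zariski density of projective bendings are known from convex projective geometry \cite{Benoist,Marquis,BM,BL}. In the next proposition we prove them directly, because the same argument produces a positive system.

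\begin{proposition}\label{prop:first}
Let $N=\HH^n/\Delta$ be an admissible hybrid with dual tree $T$. There is a faithful representation $\rho:\Delta\to\Lambda_{n+1}$ whose image is Zariski dense in $\SL_{n+1}$. It has a positive system on $T$ with $e_{\eps_0}=b_1$ and $\phi_{\eps_0}=b_1^*$ for some edge $\eps_0$.
\end{proposition}

\begin{proof}
By (H3), some edge $\eps_0$ goes from a chamber $Y_0$ to a chamber $Y_0'$ of a different type. By (H2), after conjugating $\Delta$ we may assume that its wall is $P$ and that $I\in F(Y_0)$.

For an edge $\eps$ from $Y$ to $Y'$, let $\nu_\eps$ be the unit normal of its wall for which $\langle\nu_\eps,\cdot\rangle$ is positive on $Y'$. Let $c_\eps$ be the linear map that fixes $\nu_\eps^\perp$ pointwise and multiplies $\nu_\eps$ by $\mu_{i(Y')}/\mu_{i(Y)}$. These are bending data for the inclusion $\Delta\subset\GL_{n+1}(\R)$. Define
\[\rho'(\gamma)=c(Y_0,\gamma Y_0)\gamma,\qquad\rho=D(\mu_{i(Y_0)})\,\rho'\,D(\mu_{i(Y_0)})^{-1}.\]

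\emph{Integrality.} Let $[Y_0,\gamma Y_0]$ have vertices $Y_0,\dots,Y_k$ and edges $\eps_1,\dots,\eps_k$. Put $D_j=D(\mu_{i(Y_j)})$, so that $D_k=D_0$. For $1\leq j\leq k$ choose $g_j\in F(Y_{j-1})\cap F(Y_j)$ as in (H2), and put $g_0=I$ and $g_{k+1}=\gamma$. Then $c_{\eps_j}=g_jD_{j-1}^{-1}D_jg_j^{-1}$, and regrouping the product gives
\[\rho(\gamma)=\prod_{j=0}^kD_j\,(g_j^{-1}g_{j+1})\,D_j^{-1}.\]
Both $g_j$ and $g_{j+1}$ lie in $F(Y_j)$, so $g_j^{-1}g_{j+1}\in\Gamma_{i(Y_j)}$. By Proposition \ref{prop:lattices}(c), every factor lies in $U_{n+1}$. The product has determinant $\det\gamma=1$, so $\rho(\gamma)\in\Lambda_{n+1}$.

\emph{Nested cones.} Let $\FF$ be the closed convex cone spanned by $\HH^n$, and let
\[\Omega_\eps=\{y+t\nu_\eps\mid y\in\FF\cap\nu_\eps^\perp,\ t>0\}.\]
This convex cone is preserved by $c_\eps$ and by its positive square root $c_\eps^{1/2}$. The orthogonal projection of $z\in\FF$ to $\nu_\eps^\perp$ is the average of $z$ and its reflection, so it lies in $\FF$. Hence $z\in\FF$ lies in $\Omega_\eps$ if $\langle\nu_\eps,z\rangle>0$, and in $\overline{\Omega_\eps}$ if $\langle\nu_\eps,z\rangle\geq0$. We claim that
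\begin{equation}\label{eq:nest}
\Omega_{\eps'}\subset\Omega_\eps\quad\text{whenever }\eps<\eps'.
\end{equation}
The wall of $\eps'$ lies on the positive side of the wall of $\eps$, so $\FF\cap\nu_{\eps'}^\perp\subset\overline{\Omega_\eps}$. It is therefore enough to show that $\nu_{\eps'}\in\Omega_\eps$. Write $\nu_{\eps'}=y+t\nu_\eps$ with $y\perp\nu_\eps$. The two walls are disjoint, so $|t|\geq1$ and $J(y)=1-t^2\leq0$. For $p$ on the wall of $\eps$ we have $\langle y,p\rangle=\langle\nu_{\eps'},p\rangle<0$, so $y$ is a non-zero element of $\FF$. For $p'$ on the wall of $\eps'$ we then have $t\langle\nu_\eps,p'\rangle=-\langle y,p'\rangle>0$, so $t>0$. This proves \eqref{eq:nest}.

\emph{Faithfulness.} If $\gamma Y_0=Y_0$, then $\rho'(\gamma)=\gamma$. Otherwise $k\geq1$ in the notation above. For $p\in Y_0$ we have $\gamma p\in\Omega_{\eps_k}$, so \eqref{eq:nest} gives $\rho'(\gamma)p=c_{\eps_1}\cdots c_{\eps_k}\gamma p\in\Omega_{\eps_1}$. Since $\langle\nu_{\eps_1},p\rangle<0$, we conclude that $\rho'(\gamma)p\neq p$.

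\emph{Density.} We have $c_{\eps_0}=D(t)$ for some positive $t\neq1$. The representation $\rho'$ is the inclusion on the stabilizer of $Y_0$, and is conjugation by $D(t)$ on the stabilizer of $Y_0'$. By Lemma \ref{lem:dual}, the Zariski closure of its image contains $\SO(J)$ and $D(t)\SO(J)D(t)^{-1}$. These groups are different, since their invariant forms are not proportional. As $\mathfrak{sl}_{n+1}/\mathfrak{so}_{n+1}$ is an irreducible $\mathfrak{so}_{n+1}$-module, the closure is $\SL_{n+1}$.

\emph{The positive system.} For an edge $\eps$ starting at $Y$, put $A_\eps=c(Y_0,Y)c_\eps^{1/2}$. Then $A_{\bar\eps}=A_\eps$ and $A_{\gamma\eps}=\rho'(\gamma)A_\eps\gamma^{-1}$. Hence
\[e_\eps=A_\eps\nu_\eps,\qquad\phi_\eps(z)=\langle\nu_\eps,A_\eps^{-1}z\rangle\]
satisfy (P1) for $\rho'$, and $\phi_\eps(e_\eps)=1$. If $\eps_1,\dots,\eps_k$ is any reduced path with $k\geq 2$, then
\[A_{\eps_1}^{-1}e_{\eps_k}=c_{\eps_1}^{1/2}c_{\eps_2}\cdots c_{\eps_{k-1}}c_{\eps_k}^{1/2}\nu_{\eps_k}\in\Omega_{\eps_1}\]
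by \eqref{eq:nest}, so $\phi_{\eps_1}(e_{\eps_k})>0$. Transporting this system by $D(\mu_{i(Y_0)})$ gives a positive system for $\rho$ in which $e_{\eps_0}=\kappa b_1$ and $\phi_{\eps_0}=\kappa^{-1}b_1^*$ for some $\kappa\neq0$. Finally, divide every $e_\eps$ by $\kappa$ and multiply every $\phi_\eps$ by $\kappa$.
\end{proof}

\section{Raising the dimension}\label{sec:raising}

In this section we turn a positive system into Zariski dense embeddings in all higher dimensions. We assume the following throughout.
\begin{itemize}
\item[$(*)$] The group $\Gamma$ is finitely generated and not virtually cyclic. It acts faithfully, minimally, and without inversions on a tree $T$. The representation $\rho:\Gamma\to\GL_d(\R)$ has a positive system on $T$.
\end{itemize}
We use some standard facts about a finitely generated group acting on a tree without inversions \cite[\S7]{Bass}. There is a minimal invariant subtree, and it has finite quotient. Unless it is a vertex, it is the union of the axes of the hyperbolic elements. In particular, under $(*)$ every finite index subgroup of $\Gamma$ acts minimally on $T$.

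The first lemma is a version of an argument of Lubotzky \cite{Lubotzky}.

\begin{lemma}\label{lem:betti}
There is a finite index subgroup $\Gamma_0\subset\Gamma$ such that $\rho(\Gamma_0)$ has connected Zariski closure and the graph $T/\Gamma_0$ has first Betti number at least $2$.
\end{lemma}

\begin{proof}
By $(*)$, the tree $T$ is neither a point nor a line, and it has no leaves. So all vertices have valence at least $2$ and some vertex has valence at least $3$. If $\eps$ and $\eps'$ are distinct edges with the same initial vertex, then $\bar\eps<\eps'$. Thus $\phi_\eps(e_{\eps'})<0$, and $e_\eps\neq e_{\eps'}$.

Pick one vertex in each $\Gamma$-orbit. At each of them pick three outgoing edges, or two if the valence is $2$. The entries of the corresponding vectors $e_\eps$ and of the matrices in $\rho(\Gamma)$ lie in a finitely generated subring of $\R$. Such a ring is residually finite, so it has an ideal of finite index modulo which the vectors picked at each vertex remain distinct. Let $\Gamma_0$ consist of those $\gamma$ for which $\rho(\gamma)$ is trivial modulo this ideal and lies in the identity component of the Zariski closure of $\rho(\Gamma)$.

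The edges picked at a vertex lie in different $\Gamma_0$-orbits, and $\Gamma_0$ is normal of finite index. Hence all vertices of the finite graph $T/\Gamma_0$ have valence at least $2$, and one has valence at least $3$. Its Euler characteristic is therefore negative.
\end{proof}

Fix such a $\Gamma_0$ and a vertex $x\in T$. Fix edges $\delta$ and $\eta$ of $T$ that lie over two different unoriented edges outside a spanning tree of $T/\Gamma_0$, and put $\EE=\Gamma_0\eta\cup\Gamma_0\bar\eta$. The next lemma finds many edges along which one can bend without disturbing a Zariski dense subgroup.

\begin{lemma}\label{lem:marked}
Let $\pi$ be a finite dimensional real representation of $\Gamma_0$ whose image has connected Zariski closure $Z$, and let $l\geq1$. There are a finite index subgroup $\Gamma'\subset\Gamma_0$ and edges $\eta_1,\dots,\eta_l\in\Gamma_0\eta$, in different $\Gamma'$-orbits, with the following properties. Call an edge \emph{marked} if it or its reverse lies in some $\Gamma'\eta_i$.
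\begin{enumerate}[\rm(a)]
\item The subgroup $A=\{\gamma\in\Gamma'\mid [x,\gamma x]\text{ has no marked edge}\}$ has Zariski dense image in $Z$.
\item For each $i$ there is $s_i\in\Gamma'$ such that $\eta_i$ is the only marked edge of $[x,s_ix]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\chi(\gamma)$ be the number of edges of $[x,\gamma x]$ in $\Gamma_0\delta$ minus the number in $\Gamma_0\bar\delta$. This defines a homomorphism $\chi:\Gamma_0\to\Z$ that vanishes on vertex stabilizers. Lift to $T$ the two loops in $T/\Gamma_0$ determined by $\delta$, $\eta$, and the spanning tree. We obtain $g,s\in\Gamma_0$ such that
\begin{itemize}
\item $\chi(g)=1$ and $[x,gx]$ has no edge in $\EE$;
\item $\chi(s)=0$ and $[x,sx]$ has exactly one edge $\eta'$ in $\EE$, and $\eta'\in\Gamma_0\eta$.
\end{itemize}

Choose a finitely generated subgroup $B\subset\ker\chi$ for which the Zariski closure of $\pi(B)$ has the largest possible dimension, and let $Z_1$ be the identity component of this closure. Adding finitely many elements of $\ker\chi$ to $B$ does not change $Z_1$. It follows that $\pi(\Gamma_0)$ normalizes $Z_1$, so that $Z_1$ is normal in $Z$, and that the image of $\ker\chi$ in $Z/Z_1$ is a torsion group. The image of $\Gamma_0$ in $Z/Z_1$ is a finitely generated linear group, so this torsion group is finite by Selberg's lemma. For each $q\geq1$, the image of $\langle g^q\rangle$ thus has finite index in the image of $\Gamma_0$, and is Zariski dense in the connected group $Z/Z_1$. Hence $\pi(\langle B,g^q\rangle)$ is Zariski dense in $Z$ for every $q\geq 1$.

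Define the \emph{height} of the edge $\gamma\eta'$, and of its reverse, to be $\chi(\gamma)$. Choose an integer $M\geq0$ that bounds the absolute values of the heights on the paths $[x,\gamma x]$, where $\gamma$ runs through a finite generating set of $B$. Put
\[q=2M+l+1,\qquad\Gamma'=\chi^{-1}(q\Z),\qquad\eta_i=g^{M+i}\eta',\qquad s_i=g^{M+i}sg^{-M-i}.\]
The marked edges are the edges of $\EE$ with height congruent to one of $M+1,\dots,M+l$ modulo $q$. Therefore $B\subset A$. No path $[x,g^jx]$ has an edge in $\EE$, so $g^q\in A$, and (a) follows. The path obtained by joining $x$, $g^{M+i}x$, $g^{M+i}sx$, and $s_ix$ in turn has exactly one edge in $\EE$, namely $\eta_i$. This proves (b).
\end{proof}

Now let $\pi:\Gamma_0\to\SL(V)$ be a representation with a positive system $(e_\eps,\phi_\eps)$ on $\EE$. In the applications it will be a subquotient of $\rho|_{\Gamma_0}$. Let $k\geq1$, and let $w_1,\dots,w_k$ be the standard basis of $\R^k$, with dual basis $w_1^*,\dots,w_k^*$. Extend the functionals $\phi_\eps$ and $w_j^*$ by zero to $V\oplus\R^k$, and put $\hat\pi=\pi\oplus I$. For $\eps\in\EE$ let
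\[\iota_{\eps,j}:\SL_2\to\SL(V\oplus\R^k)\]
be the embedding that acts in the standard way on the plane with basis $(e_\eps,w_j)$ and trivially on its complement $\ker\phi_\eps\cap\ker w_j^*$. By (P1),
\begin{equation}\label{eq:iota}
\iota_{\gamma\eps,j}(X)=\hat\pi(\gamma)\,\iota_{\eps,j}(X)\,\hat\pi(\gamma)^{-1}\qquad(\gamma\in\Gamma_0).
\end{equation}

\begin{proposition}\label{prop:raise}
Suppose that $\pi(\Gamma_0)$ has connected Zariski closure, that the $e_\eps$ span $V$, and that the $\phi_\eps$ span $V^*$. Let $\Lambda\subset\SL(V\oplus\R^k)$ be a group containing $\hat\pi(\Gamma_0)$ such that $\iota_{\eta,j}^{-1}(\Lambda)$ is a lattice in $\SL_2(\R)$ for each $j$. Then some finite index subgroup of $\Gamma_0$ embeds in $\Lambda$ with Zariski dense image in $\SL(V\oplus\R^k)$.
\end{proposition}

\begin{proof}
Call an element of $\SL_2(\R)$ \emph{large} if all four entries exceed $1$. If a hyperbolic element has an attracting line of positive slope and a repelling line of negative slope, then its high even powers are large. In a lattice, the pairs of fixed points of hyperbolic elements are dense in $\R\mathrm{P}^1\times\R\mathrm{P}^1$. So $\iota_{\eta,j}^{-1}(\Lambda)$ contains two large hyperbolic elements $X_{2j-1}$ and $X_{2j}$ with no common fixed point. They generate a Zariski dense subgroup of $\SL_2$.

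Apply Lemma \ref{lem:marked} with $l=2k$. For $i\in\{2j-1,2j\}$ and $\eps\in\Gamma'\eta_i$, put $c_\eps=\iota_{\eps,j}(X_i)$ and $c_{\bar\eps}=c_\eps^{-1}$. For unmarked edges put $c_\eps=I$. By \eqref{eq:iota}, these are bending data for $\hat\pi|_{\Gamma'}$ and they lie in $\Lambda$. We show that the representation $\hat\pi_x:\Gamma'\to\Lambda$ given by \eqref{eq:bend} is faithful and has Zariski dense image.

\emph{Faithfulness.} Since $e_{\bar\eps}=-e_\eps$, we have
\[\iota_{\eps,j}\begin{pmatrix}p_1&p_2\\p_3&p_4\end{pmatrix}^{-1}=\iota_{\bar\eps,j}\begin{pmatrix}p_4&p_2\\p_3&p_1\end{pmatrix}.\]
So for a marked edge $\eps$ with \emph{either} orientation, $c_\eps$ is the image of a large matrix under some $\iota_{\eps,j}$. Explicitly, there are $p_1,\dots,p_4>1$ such that
\begin{equation}\label{eq:large}
c_\eps z-z=\big((p_1-1)\phi_\eps(z)+p_2w_j^*(z)\big)e_\eps+\big(p_3\phi_\eps(z)+(p_4-1)w_j^*(z)\big)w_j.
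\end{equation}

Let $\gamma\in\Gamma'$ and let $y$ be a vertex. Suppose that $[y,\gamma y]$ has marked edges $\eps_1<\dots<\eps_h$ with $h\geq1$. Let $\Theta_i$ be the cone of non-negative combinations of $w_1,\dots,w_k$ and $e_{\eps_i},\dots,e_{\eps_h}$, so that $\Theta_h\subset\dots\subset\Theta_1$. By (P2), the functionals $\phi_{\eps_i},w_1^*,\dots,w_k^*$ are non-negative on $\Theta_i$. So \eqref{eq:large} shows that $c_{\eps_i}z-z\in\Theta_i$ for all $z\in\Theta_i$. Let $j$ be the index attached to $\eps_h$, and apply $c_{\eps_h},\dots,c_{\eps_1}$ in turn to $w_j$. The first step raises the $w_j$-coordinate above $1$, and no later step lowers it. Since $\hat\pi(\gamma)w_j=w_j$, we obtain
\[w_j^*\big(\hat\pi_y(\gamma)w_j\big)=w_j^*(c_{\eps_1}\cdots c_{\eps_h}w_j)>1.\]
In particular, $\hat\pi_y(\gamma)\neq I$.

Now let $\gamma\in\ker\hat\pi_x$. Then $\hat\pi_y(\gamma)=I$ for every vertex $y$, so no path $[y,\gamma y]$ has a marked edge. Thus $\gamma$ preserves each component of the forest obtained by deleting the marked edges. Two such components are joined by at most one edge, so $\gamma$ fixes every marked edge. It therefore fixes the convex hull of the marked edges, which is $T$ because $\Gamma'$ acts minimally. The action on $T$ is faithful, so $\gamma=1$.

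\emph{Density.} Let $G$ be the Zariski closure of $\hat\pi_x(\Gamma')$. Since $\hat\pi_x=\hat\pi$ on $A$, Lemma \ref{lem:marked}(a) gives $\hat\pi(\Gamma_0)\subset G$. By Lemma \ref{lem:marked}(b), $G$ also contains $c_{\eta_i}=\hat\pi_x(s_i)\hat\pi(s_i)^{-1}$. By \eqref{eq:iota}, it contains $\iota_{\eps,j}(X_{2j-1})$ and $\iota_{\eps,j}(X_{2j})$, and hence $\iota_{\eps,j}(\SL_2)$, for all $\eps\in\Gamma_0\eta$ and all $j$. So the Lie algebra of $G$ contains the maps $e_\eps\otimes w_j^*$ and $w_j\otimes\phi_\eps$. By hypothesis these span the two off-diagonal blocks $\Hom(\R^k,V)$ and $\Hom(V,\R^k)$, which generate $\mathfrak{sl}(V\oplus\R^k)$.
\end{proof}

For integral representations the spanning hypotheses can be dropped.

\begin{corollary}\label{cor:raise}
Assume $(*)$. Suppose that $\rho(\Gamma)\subset\GL_d(\Z)$ and that all $e_\eps$ and $\phi_\eps$ are rational. Then for every $m>d$, some finite index subgroup of $\Gamma$ embeds in $\SL_m(\Z)$ with Zariski dense image.
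\end{corollary}

\begin{proof}
Let $V'\subset\R^d$ be the span of the $e_\eps$ for $\eps\in\EE$, and let $V''\subset V'$ be the common kernel in $V'$ of the $\phi_\eps$ for $\eps\in\EE$. Both subspaces are rational and $\Gamma_0$-invariant. Let $\pi$ be the representation of $\Gamma_0$ on $V=V'/V''$. It preserves the image of $V'\cap\Z^d$, which is a lattice in $V$. The Zariski closure of $\pi(\Gamma_0)$ is a quotient of that of $\rho(\Gamma_0)$, so it is connected. In particular, $\pi$ has determinant $1$.

The positive system on $\EE$ descends to $V$, where the $e_\eps$ span $V$ and the $\phi_\eps$ span $V^*$. Put $k=m-\dim V\geq1$, and use a basis of the invariant lattice to identify $V\oplus\R^k$ with $\R^m$. The embeddings $\iota_{\eta,j}$ are defined over $\Q$, so $\iota_{\eta,j}^{-1}(\SL_m(\Z))$ is commensurable with $\SL_2(\Z)$. Now apply Proposition \ref{prop:raise} with $\Lambda=\SL_m(\Z)$.
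\end{proof}

\section{Right-angled Coxeter groups}\label{sec:coxeter}

Let $W$ be a right-angled Coxeter group with finite generating set $S$. Give $\R^S$ the basis $(v_s)_{s\in S}$ and the symmetric bilinear form for which $(v_s,v_s)=1$ and, for $s\neq t$, the product $(v_s,v_t)$ is $0$ if $s$ and $t$ commute and $-1$ otherwise. The geometric representation of $W$ is given by $s\cdot z=z-2(v_s,z)v_s$. It is integral and preserves the form. The vectors $gv_s$ are the \emph{roots}. We use the following facts from \cite[\S\S5.3--5.6]{Humphreys}.
\begin{itemize}
\item The geometric representation is faithful.
\item Each root is positive or negative, meaning that its coordinates are all non-negative or all non-positive.
\item Each $t\in S$ permutes the positive roots other than $v_t$.
\item The word length $\ell(g)$ is the number of positive roots made negative by $g^{-1}$.
\end{itemize}
Since $W$ acts trivially modulo $2$, the orbits $Wv_s$ are pairwise disjoint.

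Next we recall the trees dual to the walls of $W$ (compare \cite{DrJ}). For $s\in S$, let $C_s$ be the subgroup generated by $S\setminus\{s\}$, and let $L_s$ be the subgroup generated by the elements of $S\setminus\{s\}$ that commute with $s$. Then
\[W=C_s*_{L_s}(L_s\times\langle s\rangle).\]
In the Bass--Serre tree, the vertices given by cosets of the second factor have valence $2$. Regarding them as midpoints, we get a tree $T_s$ with vertex set $W/C_s$. It has one oriented edge $\eps_g$, from $gC_s$ to $gsC_s$, for each coset $gL_s$, and the reverse of $\eps_g$ is $\eps_{gs}$. Since $L_s$ fixes $v_s$, we may define
\[e_{\eps_g}=gv_s,\qquad\phi_\eps=(e_\eps,\cdot\,).\]
The next lemma restates familiar properties of roots in our terms.

\begin{lemma}\label{lem:roots}
These formulas define a positive system on $T_s$. Moreover, $\ell(g)=\sum_{s\in S}d_{T_s}(C_s,gC_s)$ for every $g\in W$.
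\end{lemma}

\begin{proof}
Condition (P1) and the equality $\phi_\eps(e_\eps)=1$ are clear. The element $gsg^{-1}$ acts as the reflection in $e_{\eps_g}$ and inverts the edge $\eps_g$. An automorphism of a tree inverts at most one unoriented edge, so $e_\eps=\pm e_{\eps'}$ only if $\eps'\in\{\eps,\bar\eps\}$.

We claim that the root $g^{-1}e_\eps$ is positive if and only if the vertex $gC_s$ lies on the initial side of $\eps$. Both statements hold when $\eps=\eps_g$. Replacing $g$ by $gt$, with $t\in S$, changes the sign of the root exactly when $g^{-1}e_\eps=\pm v_t$. This happens exactly when $t=s$ and $\eps_g\in\{\eps,\bar\eps\}$, that is, when $gC_s$ and $gtC_s$ lie on opposite sides of $\eps$. The claim follows because $S$ generates $W$. Consequently, the pairs $\pm e_\eps$ whose signs are changed by $g^{-1}$ correspond to the edges of $[C_s,gC_s]$. Summing over $s$ gives the formula for $\ell(g)$.

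Finally, let $\eps<\eps'$. By equivariance we may assume that $\eps$ goes from $C_s$ to $sC_s$, so that $e_\eps=v_s$. The vertex $C_s$ lies on the initial side of $\eps'$, so $e_{\eps'}$ is positive. Let $\tau\in W$ be the reflection in $e_{\eps'}$. Since $\tau$ inverts $\eps'$, the vertex $\tau C_s$ lies on the terminal side of $\eps'$, and hence on the terminal side of $\eps$. So the root $\tau v_s=v_s-2(v_s,e_{\eps'})e_{\eps'}$ is negative. This forces $\phi_\eps(e_{\eps'})=(v_s,e_{\eps'})>0$.
\end{proof}

\begin{proposition}\label{prop:coxeter}
Let $\Gamma$ be a non-trivial, finitely generated, torsion-free subgroup of the kernel of the abelianization $W\to(\Z/2\Z)^S$. Suppose that no two non-trivial normal subgroups of $\Gamma$, equal or not, centralize each other. Then $(*)$ holds for the restriction of the geometric representation to $\Gamma$ and a subtree of some $T_s$, and the positive system is integral.
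\end{proposition}

\begin{proof}
An element that inverts an edge of $T_s$ is conjugate into $sL_s$, so it has non-trivial image in $(\Z/2\Z)^S$. Thus $\Gamma$ acts without inversions. It is not virtually cyclic, because it has no non-trivial abelian normal subgroup.

For each $s$ choose a minimal $\Gamma$-invariant subtree of $T_s$, possibly a vertex, and let $N_s$ be the kernel of the action of $\Gamma$ on it. The group $\bigcap_sN_s$ fixes a vertex in every $T_s$, so its elements have bounded length by Lemma \ref{lem:roots}. It is therefore finite, and hence trivial. Normal subgroups with trivial intersection centralize each other, so by hypothesis any finite intersection of non-trivial normal subgroups of $\Gamma$ is non-trivial. Hence some $N_s$ is trivial. The corresponding subtree, with the positive system from Lemma \ref{lem:roots}, satisfies $(*)$.
\end{proof}

\section{Certifying thinness}\label{sec:thinness}

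The subgroups constructed above are Zariski dense. It remains to check that they have infinite index and to assemble the proofs.

\begin{lemma}\label{lem:index}
If $\Gamma$ satisfies $(*)$ and $m\geq3$, then no finite index subgroup of $\Gamma$ is isomorphic to a lattice in $\SL_m(\R)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:betti}, a finite index subgroup of $\Gamma$ surjects onto $\Z$. On the other hand, lattices in $\SL_m(\R)$ have property (T), so all of their finite index subgroups have finite abelianization \cite[Ch.\ 13]{Morris}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $N=\HH^n/\Delta$. Take $\Lambda_m$ from Proposition \ref{prop:lattices}, and take $\rho$, $\eps_0$, and the positive system from Proposition \ref{prop:first}. Let $T_0$ be the dual tree of the component of $\Sigma$ covered by the wall of $\eps_0$. Its edges are the $\Delta$-translates of $\eps_0$ and $\bar\eps_0$, with the same order $<$ as in $T$. So the positive system restricts to $T_0$. By Lemma \ref{lem:dual} applied to this component, $(*)$ holds for $\Delta$, $T_0$, and $\rho$. By Lemma \ref{lem:index}, it is enough in each part to find an embedding with Zariski dense image.

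Part (1), and with it the case $m=n+1$ of part (2), is given by Proposition \ref{prop:first}.

For part (2) with $m>n+1$, we apply Proposition \ref{prop:raise} to $\pi=\rho|_{\Gamma_0}$, with $k=m-n-1$ and $\Lambda=\Lambda_m$. Here $\Gamma_0\subset\Delta$ is the subgroup from Lemma \ref{lem:betti}. The group $\pi(\Gamma_0)$ is Zariski dense in $\SL_{n+1}$, so it is irreducible and the spanning hypotheses hold. Since $(e_{\eps_0},\phi_{\eps_0})=(b_1,b_1^*)$, the image of $\iota_{\eta,j}$ is conjugate, by an element of $\rho(\Delta)\oplus I\subset\Lambda_m$, to the copy of $\SL_2$ acting on the coordinates $1$ and $n+1+j$. The remaining hypothesis therefore follows from Proposition \ref{prop:lattices}(b).

For part (3) we restrict scalars. Let $E$ be the field from the proof of Proposition \ref{prop:lattices}, and let $H=H_{n+1}$ be the form \eqref{eq:herm}. Each edge $\eps$ of $T_0$ has $(e_\eps,\phi_\eps)=\pm(\rho(\gamma)b_1,\,b_1^*\circ\rho(\gamma)^{-1})$ for some $\gamma\in\Delta$. Hence $e_\eps$ and $\phi_\eps$ have entries in $\OO_E$, and
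\[H(e_\eps,e_\eps)=\alpha,\qquad\phi_\eps=\alpha^{-1}H(e_\eps,\cdot\,).\]
Suppose that $\eps=\eps'$ or $\eps<\eps'$, and put $\zeta=\phi_\eps(e_{\eps'})\in\OO_E$. Its two real conjugates are $\zeta$ and $\bar\zeta=\phi_{\eps'}(e_\eps)$, and both are positive. At each non-real embedding of $E$ the form $H$ is positive definite, so the other conjugates of $\zeta$ have absolute value at most $1$ by the Cauchy--Schwarz inequality. The norm of $\zeta$ over $\Q$ is a non-zero integer, so $\zeta\bar\zeta\geq1$, and therefore $\zeta+\bar\zeta\geq2$.

Choose $\theta\in K$ with $\theta>\sum_\sigma|\sigma(\theta)|$, where $\sigma$ runs over the non-identity embeddings of $K$. A high power of the unit used in Proposition \ref{prop:lattices} will do. Then
\[\Tr_{E/\Q}(\theta\zeta)\geq2\theta-2\sum_\sigma|\sigma(\theta)|>0.\]
Now regard $\rho$ as a representation on $\OO_E^{n+1}\cong\Z^d$, where $d=2[K:\Q](n+1)$. The inequality shows that the vectors $e_\eps$ and the functionals
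\[z\mapsto\Tr_{E/\Q}(\theta\phi_\eps(z))/\Tr_{E/\Q}(\theta)\]
form a rational positive system on $T_0$ for this representation. Part (3) follows from Corollary \ref{cor:raise}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Z}]
Apply Theorem \ref{thm:main}(2) to the members of $\CC_n$ over $\Q$, and Theorem \ref{thm:main}(3) to those over a real quadratic field. Passing to a finite cover does not change the commensurability class, so Proposition \ref{prop:classes} gives the first two assertions. The last one follows from Lemma \ref{lem:arith} and Theorem \ref{thm:main}(2) with $K=\Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:special}]
Assume (a). By Selberg's lemma, a finite index subgroup of $\Gamma$ satisfies the hypotheses of Proposition \ref{prop:coxeter} with $|S|=d$. Since $\Gamma$ is infinite, $m>d$ implies $m\geq3$. So (b) follows from Corollary \ref{cor:raise} and Lemma \ref{lem:index}.

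Clearly (b) implies (c). Assume (c), and identify a finite index subgroup $\Gamma'\subset\Gamma$ with a Zariski dense subgroup of $\SL_m(\R)$. Let $A$ be an infinite normal subgroup of a finite index subgroup $\Gamma''\subset\Gamma$. Then $A\cap\Gamma'$ is infinite and is normalized by the Zariski dense group $\Gamma'\cap\Gamma''$. Since $\SL_m$ is almost simple, $A\cap\Gamma'$ is Zariski dense. Two Zariski dense subgroups of $\SL_m$ cannot centralize each other, so (a) holds.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:three}]
By theorems of Agol \cite{Agol} and Wise \cite{Wise}, a finite index subgroup of $\Gamma$ is the fundamental group of a compact special cube complex. It therefore embeds in a finitely generated right-angled Artin group \cite{HW}, and hence in a finitely generated right-angled Coxeter group \cite{DJ}. Every finite index subgroup of $\Gamma$ is a non-elementary convergence group, acting on $\partial\HH^3$ or on the Gromov boundary. An infinite normal subgroup of such a group has the same limit set as the whole group, so it contains two loxodromic elements with no common fixed point. The centralizer of these two elements fixes four points and is thus finite. So condition (a) of Theorem \ref{thm:special} holds.
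\end{proof}

\begin{remark}
For $n\geq5$ the form $J_0$ over $\Q$ is isotropic, so hybrids over $\Q$ are not compact. Our method therefore does not produce closed hyperbolic $n$-manifold groups in $\SL_{n+1}(\Z)$ in these dimensions.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Agol} I.~Agol. The virtual Haken conjecture (with an appendix by I.~Agol, D.~Groves, and J.~Manning). \emph{Doc. Math.}, 18:1045--1087, 2013.

\bibitem{ADLM} J.~Audibert, S.~Douba, G.-S.~Lee, and L.~Marquis. Zariski-closures of linear reflection groups. arXiv:2504.01494, 2025.

\bibitem{Ballas} S.~A. Ballas. Thin subgroups isomorphic to Gromov--Piatetski-Shapiro lattices. \emph{Pacific J. Math.}, 309(2):257--266, 2020. arXiv:1911.06933.

\bibitem{BL} S.~A. Ballas and D.~D. Long. Constructing thin subgroups of $\SL(n+1,\R)$ via bending. \emph{Algebr. Geom. Topol.}, 20(4):2071--2093, 2020.

\bibitem{BM} S.~A. Ballas and L.~Marquis. Properly convex bending of hyperbolic manifolds. \emph{Groups Geom. Dyn.}, 14:653--688, 2020.

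\bibitem{Bass} H.~Bass. Covering theory for graphs of groups. \emph{J. Pure Appl. Algebra}, 89:3--47, 1993.

\bibitem{Benoist} Y.~Benoist. Convexes divisibles. III. \emph{Ann. Sci. \'Ecole Norm. Sup. (4)}, 38(5):793--832, 2005.

\bibitem{BHW} N.~Bergeron, F.~Haglund, and D.~T. Wise. Hyperplane sections in arithmetic hyperbolic manifolds. \emph{J. Lond. Math. Soc. (2)}, 83:431--448, 2011.

\bibitem{BK} J.~Beyrer and F.~Kassel. $\HH^{p,q}$-convex cocompactness and higher higher Teichm\"uller spaces. arXiv:2305.15031, 2023.

\bibitem{BGS} J.~Bourgain, A.~Gamburd, and P.~Sarnak. Affine linear sieve, expanders, and sum-product. \emph{Invent. Math.}, 179(3):559--644, 2010.

\bibitem{DJ} M.~W. Davis and T.~Januszkiewicz. Right-angled Artin groups are commensurable with right-angled Coxeter groups. \emph{J. Pure Appl. Algebra}, 153:229--235, 2000.

\bibitem{DFWZ} S.~Douba, B.~Fl\'echelles, T.~Weisman, and F.~Zhu. Cubulated hyperbolic groups admit Anosov representations. arXiv:2309.03695, 2023.

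\bibitem{DrJ} A.~Dranishnikov and T.~Januszkiewicz. Every Coxeter group acts amenably on a compact space. \emph{Topology Proc.}, 24:135--141, 1999.

\bibitem{FR} E.~Fuchs and I.~Rivin. Generic thinness in finitely generated subgroups of $\SL_n(\Z)$. \emph{Int. Math. Res. Not. IMRN}, (17):5385--5414, 2017.

\bibitem{GPS} M.~Gromov and I.~Piatetski-Shapiro. Non-arithmetic groups in Lobachevsky spaces. \emph{Inst. Hautes \'Etudes Sci. Publ. Math.}, 66:93--103, 1988.

\bibitem{HW} F.~Haglund and D.~T. Wise. Special cube complexes. \emph{Geom. Funct. Anal.}, 17:1551--1620, 2008.

\bibitem{Humphreys} J.~E. Humphreys. \emph{Reflection groups and Coxeter groups}. Cambridge University Press, 1990.

\bibitem{JM} D.~Johnson and J.~J. Millson. Deformation spaces associated to compact hyperbolic manifolds. In \emph{Discrete groups in geometry and analysis}, Progr. Math. 67, pages 48--106. Birkh\"auser, 1987.

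\bibitem{KM} J.~Kahn and V.~Markovic. Immersing almost geodesic surfaces in a closed hyperbolic three manifold. \emph{Ann. of Math. (2)}, 175(3):1127--1190, 2012.

\bibitem{KK} K.~Kannaka and T.~Kobayashi. Zariski-dense deformations of standard discontinuous groups for pseudo-Riemannian homogeneous spaces. arXiv:2507.03476, 2025.

\bibitem{Lee} D.~H. Lee. Zariski dense hyperbolic $3$-manifold groups in $\SL(4,\Z)$. arXiv:2611.09051, 2026.

\bibitem{LT} D.~D. Long and M.~B. Thistlethwaite. Zariski dense surface groups in $\SL(2k+1,\Z)$. \emph{Geom. Topol.}, 28(3):1153--1166, 2024.

\bibitem{Lubotzky} A.~Lubotzky. Free quotients and the first Betti number of some hyperbolic manifolds. \emph{Transform. Groups}, 1:71--82, 1996.

\bibitem{Marquis} L.~Marquis. Exemples de vari\'et\'es projectives strictement convexes de volume fini en dimension quelconque. \emph{Enseign. Math. (2)}, 58:3--47, 2012. Erratum, 62:3--5, 2016.

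\bibitem{Mila} O.~Mila. \emph{The trace field of hyperbolic gluings}. Ph.D. thesis, Universit\"at Bern, 2019.

\bibitem{Millson} J.~J. Millson. On the first Betti number of a constant negatively curved manifold. \emph{Ann. of Math. (2)}, 104:235--247, 1976.

\bibitem{Wise} D.~T. Wise. \emph{The structure of groups with a quasiconvex hierarchy}. Ann. of Math. Stud. 209. Princeton University Press, 2021.

\bibitem{Morris} D.~Witte Morris. \emph{Introduction to arithmetic groups}. Deductive Press, 2015.

\end{thebibliography}

\end{document}
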